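\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\renewcommand\labelenumi{(\roman{enumi})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thmintro}{Theorem}
\newtheorem{corolintro}[thmintro]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarkintro}{Remark}

\begin{document}

\title{Tensor products of irreducible modules with two composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a simply connected simple algebraic group $G$, of any type and rank, over an algebraically closed field of odd characteristic. We determine all pairs of irreducible rational $G$-modules whose tensor product has exactly two composition factors. We deduce the same classification for the finite groups of Lie type $G(q)$ in odd defining characteristic.
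\end{abstract}

\maketitle

\section{Introduction}

In 1963, Steinberg \cite{St} proved that every irreducible rational module for a simply connected simple algebraic group $G$ in characteristic $p>0$ is a tensor product of Frobenius twists of $p$-restricted ones. Twisted tensor products are therefore often irreducible. Untwisted ones almost never are. As part of his work on maximal subgroups, Seitz \cite[(1.6)]{Se} showed that the product of two non-trivial $p$-restricted irreducible modules can be irreducible only for $B_n$, $C_n$, $F_4$ with $p=2$, or for $G_2$ with $p=3$.

Much less is known about reducible products, one obstacle being that the characters of the two factors are not available in closed form. In characteristic zero, Stembridge \cite{Stem} classified the multiplicity-free products. In positive characteristic, Doty and Henke \cite{DH} decomposed all products for $\mathrm{SL}_2$, while Brundan and Kleshchev \cite{BK} analysed products with the natural module for $\mathrm{GL}_n$. Gruber \cite{Gr} reduced the question of complete reducibility to $p$-restricted weights. More recently, Gruber and Mancini \cite{GM} raised the problem of classifying the products whose structure is as elementary as possible, and determined the multiplicity-free ones for $\mathrm{SL}_3$ and $\mathrm{Sp}_4$.

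Here we settle the first case beyond Seitz's theorem, that of \emph{exactly two} composition factors, for every $G$ and every odd $p$. (For complex representations of symmetric groups, the corresponding problem was solved by Bessenrodt and Kleshchev \cite{BeK}.) The answer is considerably richer than in characteristic zero: highest weights of arbitrarily large support occur, and there are examples for every exceptional group other than $E_8$. We do not treat the case $p=2$.

\subsection{Statements of results}

Throughout, $G$ has rank $n$ and is defined over an algebraically closed field $K$ of characteristic $p>2$. The simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in \cite{Bo}, and $\rho=\sum\omega_i$. Let $\lambda=\sum a_i\omega_i$ and $\mu$ be non-zero $p$-restricted weights, and put $\supp\lambda=\{i:a_i\neq0\}$. We write $\gamma$ for the sum of the simple roots along a shortest path from $\supp\lambda$ to $\supp\mu$ in the Dynkin diagram, end points included. All congruences are modulo $p$, in $\Z[\frac12]$.

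For $G$ of classical type, write $\lambda=\sum\ell_i\eps_i$ in the usual coordinates (with $\ell_i\in\Z$ in type $A_n$), and consider the condition
\begin{equation}\label{JS}
\ell_i+\ell_{i+1}-i\equiv t\quad\text{for every $i\in\supp\lambda$ with $i<n$ (with $i\leqslant n$ in type $A_n$).}
\end{equation}
Here $t$ is any constant in type $A_n$, while $t=\frac12-n$, $-1-n$, $1-n$ in types $B_n$, $C_n$, $D_n$, respectively. Also let $\cS$ be the set of non-zero $p$-restricted weights that are congruent, modulo $p$ times the weight lattice, to
\[
-(\eps_1+\cdots+\eps_{q-1})+z\eps_q
\]
for some index $q$ and some $z\in\Z$. In type $A_n$, these are the highest weights of the non-trivial truncated symmetric powers of the natural module.

\begin{thmintro}\label{main}
Assume $p>2$ and let $\lambda,\mu$ be non-zero $p$-restricted weights. Then $L(\lambda)\otimes L(\mu)$ has exactly two composition factors if and only if both of the following hold.
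\begin{enumerate}
\item Up to interchanging $\lambda$ and $\mu$ and applying a graph automorphism, $(G,\mu,\lambda)$ appears in Table~\textnormal{\ref{tab}}.
\item $\langle\lambda+\mu+\rho,\gamma^\vee\rangle\not\equiv1$.
\end{enumerate}
In that case, $L(\lambda)\otimes L(\mu)\cong L(\lambda+\mu)\oplus L(\lambda+\mu-\gamma)$.
\end{thmintro}

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{rlll}
\hline\hline
No. & $G$ & $\mu$ & $\lambda$\\
\hline\hline
1 & $A_n$ $(n\geqslant1)$ & $\omega_1$ & \eqref{JS} holds\\
2 & & $\omega_j$ $(1<j<n)$ & $\lambda\in\cS$\\
\hline
3 & $B_n$ $(n\geqslant3)$ & $\omega_1$ & \eqref{JS} holds, $a_n\leqslant1$, $\lambda\notin\{\omega_1,\dots,\omega_{n-1}\}$\\
4 & & $\omega_n$ & $\lambda\in\cS$, $\lambda\neq(p-2)\omega_n$\\
\hline
5 & $C_n$ $(n\geqslant2)$ & $\omega_1$ & \eqref{JS} holds, and $\lambda\notin\cS$ if $a_n=0$\\
6 & & $\omega_j$ $(j>1)$ & $\frac{p-1}2\omega_n$, \ $\omega_{n-1}+\frac{p-3}2\omega_n$ \ (with $j\leqslant n-2$ if $p=3$)\\
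\hline
7 & $D_n$ $(n\geqslant4)$ & $\omega_1$ & \eqref{JS} holds, $\lambda\notin\{\omega_1,\dots,\omega_{n-2}\}$\\
8 & $D_n$ $(n\geqslant5)$ & $\omega_n$ & $\lambda\in\cS$, $\lambda\notin\{\omega_{n-1},\omega_n\}$\\
\hline
9 & $E_6$ & $\omega_1$ & $(p-3)\omega_1$, \ $(p-2)\omega_2$, \ $\omega_1+(p-2)\omega_3$, \ $(p-1)\omega_4$,\\
 & & & $(p-2)\omega_5+\omega_6$, \ $(p-3)\omega_6$\\
10 & $E_7$ $(p\geqslant5)$ & $\omega_7$ & $(p-3)\omega_1$, \ $(p-2)\omega_2$, \ $\omega_1+(p-2)\omega_3$, \ $(p-1)\omega_4$,\\
 & & & $(p-2)\omega_5+\omega_6$, \ $(p-3)\omega_6+2\omega_7$, \ $(p-4)\omega_7$ $(p\neq5)$\\
11 & $F_4$ $(p\geqslant5)$ & $\omega_4$ & $\frac{p-1}2(\omega_1+\omega_2)$, \ $\frac{p-3}2\omega_2+\omega_3$, \ $\frac{p-3}2\omega_1$ $(p\neq5)$\\
12 & $G_2$ $(p\geqslant5)$ & $\omega_1$ & $\omega_1+a_2\omega_2$ $(3a_2\equiv-4)$, \ $a_2\omega_2$ $(3a_2\equiv-2$, $p\neq5)$\\
\hline\\
\end{tabular}
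\caption{The pairs in Theorem \ref{main}. For each of them, $\gamma$ is unique.}
\label{tab}
\end{table}

\begin{remarkintro}
Condition (ii) is automatic in lines 9--12. For consecutive nodes $i<j$ of $\supp\lambda$ to which it applies, \eqref{JS} gives $p\mid a_i+a_j+j-i$, a congruence that goes back to Jantzen and Seitz \cite{JS}. Line 1 is a consequence of \cite{BK}, and the cases $A_1$, $A_2$, $C_2$ can be extracted from \cite{DH} and \cite{GM}. The congruences in line 3 were found by Ford \cite{Fo} for $a_n=1$ and by Cavallin \cite{Ca} for $a_n=0$, in connection with restriction from $B_n$ to $D_n$. The weights in lines 6 and 9--12 are reductions modulo $p$ of highest weights attached to the Joseph ideal \cite{Jo}, although we make no use of this.
\end{remarkintro}

Our second result removes the assumption that the weights are $p$-restricted. We denote by $G(q)$ the group of rational points of a split or twisted $\mathbb{F}_q$-form of $G$. By \cite{St}, its irreducible modules over $K$ are the restrictions of the $L(\lambda)$ with $\lambda$ a $q$-restricted weight.

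\begin{corolintro}\label{corol}
Assume $p>2$ and let $\lambda=\sum p^r\lambda_r$, $\mu=\sum p^r\mu_r$, with all $\lambda_r,\mu_r$ being $p$-restricted. Then $L(\lambda)\otimes L(\mu)$ has exactly two composition factors if and only if there is exactly one $r$ with $\lambda_r\neq0\neq\mu_r$, and this pair $(\lambda_r,\mu_r)$ satisfies \textnormal{(i)} and \textnormal{(ii)} of Theorem \textnormal{\ref{main}}. If $\lambda,\mu$ are $q$-restricted, the same criterion holds for $G(q)$.
\end{corolintro}

The proof requires no knowledge of the characters of irreducible modules. If the product has two composition factors, then the split Casimir operator satisfies a quadratic equation on it. The matrix entries of this equation are quadratic relations in $L(\lambda)$, a modular form of the characteristic identities of \cite{Go}. The relations of highest weight force one factor to be small, and those of weight zero give the congruences in Table \ref{tab}. The remaining ones show, apart from some exceptions that must be identified, that the product has no third maximal vector. As in \cite[Section 3]{Fo} and \cite{Ca}, we test relations in small weight spaces by passing to Levi subgroups.

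\subsection{Organization of the paper}

Section \ref{prelim} sets up the notation and collects the facts we need on maximal vectors and the Casimir operator. Theorem \ref{main} and Corollary \ref{corol} are proved in Section \ref{proofs}. The computations for the individual weights $\mu$ are carried out in Appendix \ref{appA} for the classical groups and in Appendix \ref{appB} for the exceptional groups.

\section{Preliminaries}\label{prelim}

Standard facts on rational modules are used freely and can be found in \cite{Ja}.

\subsection{Notation}

Let $\Phi$ be the root system and $W$ the Weyl group, with simple reflections $s_i$. Fix a Chevalley basis of $\g=\operatorname{Lie}(G)$, with root vectors $e_\alpha$, and put $f_\alpha=e_{-\alpha}$, $e_i=e_{\alpha_i}$, $f_i=f_{\alpha_i}$. We normalize the inner product so that the $\eps_i$ are orthonormal in the classical types, and so that short roots (all roots in type $E$) have squared length $2$ otherwise. Set $c_\alpha=\frac12(\alpha,\alpha)$. This is non-zero in $K$, except for the long roots of $G_2$ when $p=3$. The integers $\langle\nu,\alpha_i^\vee\rangle$ are the \emph{labels} of a weight $\nu$.

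Unless stated otherwise, $\lambda$ and $\mu$ are non-zero and $p$-restricted, and
\[
U=L(\mu),\qquad M=L(\lambda)\otimes U.
\]
The weights in $W\mu$ are called \emph{extremal}. The product of the contravariant forms of the two factors is a non-degenerate contravariant form on $M$. Fix a maximal vector $v\in L(\lambda)$. By \cite{Cu}, $v$ generates $L(\lambda)$ under the $f_\alpha$ with $\alpha>0$, and it spans the common kernel of the $e_\alpha$ with $\alpha>0$. Let $\pi:M\to U$ send $v\otimes u$ to $u$ and kill $L(\lambda)_\xi\otimes U$ for $\xi\neq\lambda$.

For a connected subdiagram $J$, let $G_J$ be the derived group of the corresponding Levi subgroup. The sum of the weight spaces of a module over one coset of $\sum_{i\in J}\Z\alpha_i$ is a $G_J$-module, called a \emph{$J$-component}. The $J$-component of $L(\lambda)$ containing $v$ is the irreducible module $L_J(\lambda)$, by \cite[II.2.11]{Ja}.

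\subsection{Maximal vectors in tensor products}

We call $u\in U$, or its weight, \emph{leading} if $u=\pi(y)$ for a maximal vector $y\in M$. We call $(\lambda,\mu)$ \emph{tight} if the maximal vectors of $M$ span a space of dimension at most two.

\begin{lem}\label{lead}
The following assertions hold.
\begin{enumerate}
\item If $0\neq y\in M$ is killed by every $e_\alpha$ with $\alpha>0$, then $\pi(y)\neq0$.
\item If $u$ is leading, then $e_i^{a_i+1}u=0$ for all $i$.
\item If $u$ is leading and lies in the $J$-component $U'$, then $u$ is leading for $L_J(\lambda)\otimes U'$.
\item The composition length of $M$ is at least that of $L_J(\lambda)\otimes L_J(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take $\xi$ maximal such that $y$ has a non-zero component in $L(\lambda)_\xi\otimes U$. This component is killed by every $e_\alpha\otimes1$ with $\alpha>0$, so $\xi=\lambda$. For (ii), we have $(1\otimes e_i^k)y=(-1)^k(e_i^k\otimes1)y$, and $\lambda-k\alpha_i$ is not a weight of $L(\lambda)$ if $k>a_i$. For (iii), project $y$ onto the $G_J$-summand $L_J(\lambda)\otimes U'$. Finally, taking the $J$-component for the coset of $\lambda+\mu$ is exact, and sends each composition factor of $M$ to an irreducible module or to zero. This gives (iv).
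\end{proof}

\begin{lem}\label{second}
Assume $(G,p)\neq(G_2,3)$. Then $M$ has a maximal vector of weight $\lambda+\mu-\gamma$.
\end{lem}

\begin{proof}
Let $i_1,\dots,i_d$ be the path defining $\gamma$, with $i_1\in\supp\lambda$. For a subset $A$ of the path, $\lambda-\sum_{i\in A}\alpha_i$ is a weight of $L(\lambda)$ precisely when $A$ is an initial segment. Its weight space is then spanned by $f_{i_r}\cdots f_{i_1}v$, which is seen to be non-zero on applying $e_{i_r},\dots,e_{i_1}$. The same holds for $\mu$ and final segments. Hence $M_{\lambda+\mu-\gamma}$ has dimension $d+1$, and each of the $d$ operators $e_{i_r}$ maps it to a space of dimension one.
\end{proof}

\subsection{The Casimir operator}

For weight vectors $m\in L(\lambda)_\xi$ and $u\in U_\nu$, set
\[
\Omega(m\otimes u)=\big((\xi,\nu)-(\lambda,\mu)\big)\,m\otimes u+\sum_{\alpha\in\Phi}c_\alpha\,e_\alpha m\otimes f_\alpha u .
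\]
In characteristic zero this is the split Casimir operator, shifted by a constant. Its coefficients lie in $\Z[\frac12]$, so it defines a $G$-endomorphism of the tensor product of the two Weyl modules, and hence of $M$. It is self-adjoint for the contravariant form. The usual computation shows that it acts on a maximal vector of weight $\lambda+\mu-\delta$ as the scalar
\begin{equation}\label{eig}
\tfrac12(\delta,\delta)-(\lambda+\mu+\rho,\delta).
\end{equation}

We say that $(\lambda,\mu)$ is \emph{quadratic} if $R=\Omega(\Omega-c)$ vanishes for some $c\in K$. For a weight $\nu$ of $U$, put
\[
x(\nu)=(\lambda,\nu-\mu),\qquad \sigma(\nu)=\sum_{\alpha>0,\ (\nu,\alpha)<0}|(\nu,\alpha)|\,\alpha,\qquad Z=\sum_{\alpha>0}c_\alpha(\lambda,\alpha)f_\alpha e_\alpha .
\]
If $\nu$ is extremal, then $Z$ acts on $U_\nu$ as $(\lambda,\sigma(\nu))$. Since $s_i$ permutes the positive roots other than $\alpha_i$, we have
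\begin{equation}\label{sigma}
\sigma(s_i\nu)=s_i\sigma(\nu)+(\nu,\alpha_i)\alpha_i\quad\text{if }(\nu,\alpha_i)\geqslant0.
\end{equation}

\begin{lem}\label{crit}
We have $R=0$ if and only if
\begin{equation}\label{quad}
x(\nu)^2+Z=c\,x(\nu)\quad\text{on $U_\nu$, for every weight $\nu$ of $U$.}
\end{equation}
\end{lem}

\begin{proof}
For $u\in U_\nu$ we have $\Omega(v\otimes u)=x(\nu)v\otimes u+\sum_{\alpha>0}c_\alpha f_\alpha v\otimes e_\alpha u$. Therefore $\pi R(v\otimes u)=(x(\nu)^2+Z-c\,x(\nu))u$, and \eqref{quad} is necessary. Conversely, $v\otimes U$ generates $M$ under the negative unipotent subgroup, and $\pi$ commutes with this subgroup. So \eqref{quad} gives $\pi R(M)=0$. By Lemma \ref{lead}(i), the submodule $R(M)$ has no maximal vector, and so is zero.
\end{proof}

\begin{lem}\label{conseq}
Suppose that $(\lambda,\mu)$ is quadratic.
\begin{enumerate}
\item Let $\beta$ be the highest root of a subdiagram of type $A$. If $c_\beta\neq0$ in $K$ and $f_\beta^2U\neq0$, then $\langle\lambda,\beta^\vee\rangle\equiv0$ or $1$.
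\item If an extremal weight has label $1$ at two non-adjacent nodes $i,j$, then $a_ia_j=0$.
\item Suppose that an extremal weight $\nu_0$ restricts to a fundamental weight $\mu'$ of a connected subdiagram $J$. Then \eqref{quad} holds for $(\lambda|_J,\mu')$ on the extremal weights, with some constant $c'$. In particular, $(\lambda|_J,\mu')$ is quadratic if $\mu'$ is minuscule.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The terms of $R$ that contribute to $\pi R(f_\beta^2v\otimes u)$ act on the first factor as $e_\alpha e_{\alpha'}$ with $\alpha+\alpha'=2\beta$. These two root vectors commute, so the term contributes nothing if one of the roots is negative. If both are positive, then $\alpha=\alpha'=\beta$. Hence $2c_\beta^2m(m-1)f_\beta^2u=0$ for all $u$, where $m=\langle\lambda,\beta^\vee\rangle$.

(ii) Call the weight $\nu$. By \eqref{sigma}, the difference $\sigma(s_i\nu)-\sigma(\nu)$ does not change when $\nu$ is replaced by $s_j\nu$. The alternating sum of \eqref{quad} over $\nu$, $s_i\nu$, $s_j\nu$, $s_is_j\nu$ is thus $2(\lambda,\alpha_i)(\lambda,\alpha_j)\equiv0$.

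(iii) Write $\sigma=\sigma_J+\sigma'$, where $\sigma_J$ collects the roots of $G_J$. The map $\sigma'$ is $W_J$-equivariant. As $\mu'$ is fundamental, $\sigma'(\nu_0)-k\nu_0$ is fixed by $W_J$ for some $k\in\Z[\frac12]$. So $\sigma'(\nu)=\sigma'(\nu_0)+k(\nu-\nu_0)$ for $\nu\in W_J\nu_0$. Put $x'=(\lambda,\nu-\nu_0)$. Subtracting \eqref{quad} for $\nu_0$ from \eqref{quad} for $\nu$ gives $x'^2+(\lambda,\sigma_J(\nu))=(c-2x(\nu_0)-k)x'$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

We begin by relating the length of $M$ to the notions of Section \ref{prelim}.

\begin{prop}\label{key}
Assume $(G,p)\neq(G_2,3)$ and put $c=c_\gamma(1-\langle\lambda+\mu+\rho,\gamma^\vee\rangle)\in K$.
\begin{enumerate}
\item If $M$ has length two, then $M\cong L(\lambda+\mu)\oplus L(\lambda+\mu-\gamma)$, the pair $(\lambda,\mu)$ is quadratic, and $c\neq0$.
\item If $(\lambda,\mu)$ is tight and $c\neq0$, then $M$ has length two.
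\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{second} and \eqref{eig}, there are maximal vectors of weights $\lambda+\mu$ and $\lambda+\mu-\gamma$, on which $\Omega$ acts as $0$ and $c$.

(i) The two factors are not isomorphic and $M$ is contravariantly self-dual, so $M$ is their direct sum. Hence $\Omega(\Omega-c)=0$, and $c=0$ would force $\Omega=0$. Let $u^+$ be a maximal vector of $U$. The component of $\Omega(v\otimes f_\gamma u^+)$ in $L(\lambda)\otimes u^+$ is $c_\gamma\langle\mu,\gamma^\vee\rangle f_\gamma v\otimes u^+$. The path defining $\gamma$ meets each support in one node, so $\langle\lambda,\gamma^\vee\rangle$ and $\langle\mu,\gamma^\vee\rangle$ are non-zero in $K$. Thus $\Omega\neq0$.

(ii) The generalized eigenspaces of $\Omega$ are mutually orthogonal submodules. Each contains a maximal vector, so there are two of them, and each has a unique line of maximal vectors. Let $N$ be one of them. The line in question is a weight space of $N$ and generates the socle, which is irreducible. The form is non-zero on this line, so the socle has an orthogonal complement in $N$. The complement has no maximal vector, and so $N$ is irreducible.
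\end{proof}

The next result is a Lie algebra counterpart of the description of quadratic modules in \cite{PS}. We write $\theta$ for the highest root.

\begin{lem}\label{level}
If $(G,p)\neq(G_2,3)$ and $(\lambda,\mu)$ is quadratic, then $\langle\lambda,\theta^\vee\rangle=1$ or $\langle\mu,\theta^\vee\rangle=1$.
\end{lem}

\begin{proof}
The part of $R$ that raises the weight of the first factor by $2\theta$ is $c_\theta^2e_\theta^2\otimes f_\theta^2$. As $\theta$ and $-\theta$ are conjugate, we may assume by symmetry that $f_\theta^2=0$ on $U$. Grade $\g$ and $U$ by $\theta^\vee$. Then $\g_{-2}=Kf_\theta$, and $[\g_1,f_\theta]=\g_{-1}$ because $\theta$ is long.

Taking commutators of $f_\theta^2$ with $\g_1$ gives $\g_{-1}f_\theta=0$ on $U$. Doing so once more gives $\g_{-1}\g_{-1}\subseteq\g_0f_\theta$ on $U$. As $f_\theta$ commutes with $\g_{-1}$, it follows that $\g_{-1}^3=0$ on $U$. Now $U$ is generated under $\g_{-1}+\g_{-2}$ by its part of top degree $m=\langle\mu,\theta^\vee\rangle$. Its lowest degree $-m$ is therefore at least $m-2$.
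\end{proof}

\begin{lem}\label{G23}
If $(G,p)=(G_2,3)$, then either $M$ is irreducible with $p$-restricted highest weight, or $M$ has length at least three.
\end{lem}

\begin{proof}
By \cite[Theorem 11.1]{St}, we have $L(a\omega_1+b\omega_2)\cong L(a\omega_1)\otimes L(b\omega_2)$, and $L(b\omega_2)$ is the twist of $L(b\omega_1)$ by the special isogeny. It is thus enough to show that $L(a\omega_1)\otimes L(a'\omega_1)$ has length at least three for $a,a'\in\{1,2\}$. If not, it is completely reducible and the pair is quadratic. For $\beta$ short, each factor has an extremal weight with $\langle\nu,\beta^\vee\rangle=2$, so $f_\beta^2$ is non-zero on it. Lemma \ref{conseq}(i) then gives $a=a'=1$. But $L(\omega_1)$ is orthogonal of dimension $7$, so its tensor square has direct summands of dimensions $1$, $21$ and $27$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{G23}, we may assume $(G,p)\neq(G_2,3)$. Suppose that $M$ has length two. Proposition \ref{key}(i) gives condition (ii) and the decomposition of $M$. By Lemma \ref{level}, we may assume $\langle\mu,\theta^\vee\rangle=1$. This rules out $E_8$. Up to graph automorphisms, it leaves the following weights $\mu$:
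\begin{itemize}
\item[--] $\omega_1$ for a classical group, treated in Lemma \ref{natquad} and Proposition \ref{nat};
\item[--] $\omega_j$ with $1<j<n$ for $A_n$, treated in Proposition \ref{ext};
\item[--] $\omega_n$ for $B_n$ $(n\geqslant3)$ and $D_n$ $(n\geqslant5)$, treated in Proposition \ref{spin};
\item[--] $\omega_j$ with $j>1$ for $C_n$, treated in Proposition \ref{weil} (if $\lambda=\omega_1$, interchange $\lambda$ and $\mu$);
\item[--] $\omega_1$, $\omega_7$, $\omega_4$, $\omega_1$ for $E_6$, $E_7$, $F_4$, $G_2$, treated in Propositions \ref{E}, \ref{F} and \ref{G}.
\end{itemize}
In each case, the result quoted shows that the pair appears in Table \ref{tab}. The same results show that every pair in the table is tight, so the converse follows from Proposition \ref{key}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corol}]
We first check that the two summands in Theorem \ref{main} have $p$-restricted highest weights (see \cite{Gr} for a more general statement). Suppose that a summand $L(\delta)$ has $\langle\delta,\alpha_i^\vee\rangle\geqslant p$. By Steinberg's theorem, it contains a non-zero vector of weight $\delta-p\alpha_i$ killed by all $e_\alpha$ with $\alpha>0$. By Lemma \ref{lead}(i), two weights of $U$ then differ by $p\alpha_i$. This is impossible, since for $\mu$ in Table \ref{tab} all weights of $U$ have labels between $-2$ and $2$.

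For arbitrary weights, $L(\lambda)\otimes L(\mu)$ is the tensor product over $r$ of the $r$-th Frobenius twists of the modules $M_r=L(\lambda_r)\otimes L(\mu_r)$. If $(G,p)=(G_2,3)$, then Lemma \ref{G23} shows that its length is never two. Otherwise, $M_r$ is reducible whenever $\lambda_r\neq0\neq\mu_r$, by Lemma \ref{second}. The stated condition is therefore necessary. It is sufficient by the previous paragraph and Steinberg's theorem.

Finally, let $\lambda,\mu$ be $q$-restricted. If the product has length at most two for $G$, then the above description shows that its factors have $q$-restricted highest weights, so they stay irreducible for $G(q)$. Otherwise, it has length at least three for $G(q)$ as well.
\end{proof}

\begin{thebibliography}{McN98}

\bibitem[BeK99]{BeK} C.~Bessenrodt and A.~Kleshchev, \emph{On Kronecker products of complex representations of the symmetric and alternating groups}, Pacific J. Math. \textbf{190} (1999), 201--223.

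\bibitem[Bou68]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[BrK00]{BK} J.~Brundan and A.~Kleshchev, \emph{On translation functors for general linear and symmetric groups}, Proc. London Math. Soc. (3) \textbf{80} (2000), 75--106.

\bibitem[Cav16]{Ca} M.~Cavallin, \emph{Restriction of irreducible modules for $\mathrm{Spin}_{2n+1}(K)$ to $\mathrm{Spin}_{2n}(K)$}, arXiv preprint, 2016.

\bibitem[Cur60]{Cu} C.~W. Curtis, \emph{Representations of Lie algebras of classical type with applications to linear groups}, J. Math. Mech. \textbf{9} (1960), 307--326.

\bibitem[DH05]{DH} S.~Doty and A.~Henke, \emph{Decomposition of tensor products of modular irreducibles for $\mathrm{SL}_2$}, Q. J. Math. \textbf{56} (2005), 189--207.

\bibitem[For96]{Fo} B.~Ford, \emph{Overgroups of irreducible linear groups. I}, J. Algebra \textbf{181} (1996), 26--69.

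\bibitem[Gou85]{Go} M.~D. Gould, \emph{Characteristic identities for semisimple Lie algebras}, J. Austral. Math. Soc. Ser. B \textbf{26} (1985), 257--283.

\bibitem[Gru21]{Gr} J.~Gruber, \emph{On complete reducibility of tensor products of simple modules over simple algebraic groups}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 249--276.

\bibitem[GM24]{GM} J.~Gruber and G.~Mancini, \emph{Multiplicity free and completely reducible tensor products for $\mathrm{SL}_3(\Bbbk)$ and $\mathrm{Sp}_4(\Bbbk)$}, arXiv:2409.07888.

\bibitem[Jan03]{Ja} J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed., American Mathematical Society, Providence, RI, 2003.

\bibitem[JS92]{JS} J.~C. Jantzen and G.~M. Seitz, \emph{On the representation theory of the symmetric groups}, Proc. London Math. Soc. (3) \textbf{65} (1992), 475--504.

\bibitem[Jos98]{Jo} A.~Joseph, \emph{Orbital varieties of the minimal orbit}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{31} (1998), 17--45.

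\bibitem[McN98]{Mc} G.~J. McNinch, \emph{Dimensional criteria for semisimplicity of representations}, Proc. London Math. Soc. (3) \textbf{76} (1998), 95--149.

\bibitem[PS83]{PS} A.~A. Premet and I.~D. Suprunenko, \emph{Quadratic modules for Chevalley groups over fields of odd characteristics}, Math. Nachr. \textbf{110} (1983), 65--96.

\bibitem[Sei87]{Se} G.~M. Seitz, \emph{The maximal subgroups of classical algebraic groups}, Mem. Amer. Math. Soc. \textbf{67} (1987), no.~365.

\bibitem[Ste63]{St} R.~Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. \textbf{22} (1963), 33--56.

\bibitem[Stm03]{Stem} J.~R. Stembridge, \emph{Multiplicity-free products and restrictions of Weyl characters}, Represent. Theory \textbf{7} (2003), 404--439.

\bibitem[ZS87]{ZS1} A.~E. Zalesskii and I.~D. Suprunenko, \emph{Representations of dimension $(p^n\pm1)/2$ of the symplectic group of degree $2n$ over a field of characteristic $p$}, Vestsi Akad. Navuk BSSR Ser. Fiz.-Mat. Navuk (1987), no.~6, 9--15.

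\bibitem[ZS90]{ZS2} A.~E. Zalesskii and I.~D. Suprunenko, \emph{Reduced symmetric powers of natural realizations of the groups $SL_m(P)$ and $Sp_m(P)$ and their restrictions to subgroups}, Siberian Math. J. \textbf{31} (1990), 555--566.

\end{thebibliography}

\appendix

\section{Maximal vectors for $G$ of classical type}\label{appA}

When $U_\nu$ has dimension one, write $Q(\nu)=(\lambda,\nu)^2+Z|_{U_\nu}$. On such weights, \eqref{quad} says that $Q(\nu)-t'(\lambda,\nu)$ does not depend on $\nu$, where $t'=c+2(\lambda,\mu)$.

\subsection{Study of the natural module}

Let $\mu=\omega_1$. We allow the type $D_3$, which is needed for Levi subgroups. The module $U$ has a basis of vectors $u_i$ of weight $\eps_i$. The indices are $1<\dots<n+1$ in type $A_n$, and otherwise
\[
1<\dots<n<0<-n<\dots<-1,
\]
where $0$ occurs only in type $B_n$. We set $\eps_{-i}=-\eps_i$, $\ell_{-i}=-\ell_i$, $\eps_0=0$ and $\ell_0=0$. Let $N=\dim U$, and let $\kappa=0$, $1$, $-1$ in the linear, orthogonal and symplectic cases. Outside type $A_n$, the constant in \eqref{JS} is $t=\kappa-N/2$.

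\begin{lem}\label{natquad}
The pair $(\lambda,\omega_1)$ is quadratic if and only if \eqref{JS} holds and, in type $B_n$, also $a_n\leqslant1$. In that case $t'=t$.
\end{lem}

\begin{proof}
For a positive index $i$, the definitions give
\[
Q(\eps_i)=\ell_i^2+\sum_{j<i}(\ell_j-\ell_i),\qquad Q(\eps_i)-Q(\eps_{i+1})=a_i(\ell_i+\ell_{i+1}-i).
\]
This settles type $A_n$. In the other types, $Q(-\eps_i)=Q(\eps_i)-2t\ell_i$. Some $\ell_i$ is non-zero in $K$, so the condition on the non-zero weights amounts to $t'=t$ together with \eqref{JS}. In type $B_n$ we also have $Q(0)=\ell_1+\dots+\ell_n$, which adds the condition $\ell_n(\ell_n-\frac12)\equiv0$.
\end{proof}

In type $D_m$, if $a_1\neq0$, the congruence \eqref{JS} for $i=1$ reads
\begin{equation}\label{D}
a_1+2(a_2+\dots+a_{m-2})+a_{m-1}+a_m+m-2\equiv0.
\end{equation}
For $i\leqslant m-2$ it is the same congruence for the subdiagram on $i,\dots,m$, and for $i=m-1$ it says that $a_{m-1}a_m=0$.

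Call $\lambda$ \emph{degenerate} if $\lambda=\omega_q$ with $q<n$ in type $B_n$, if $\lambda=\omega_q$ with $q<n-1$ in type $D_n$, or if $\lambda\in\cS$ and $a_n=0$ in type $C_n$.

\begin{prop}\label{nat}
If $\lambda$ is degenerate, then $M$ has length at least three. If $(\lambda,\omega_1)$ is quadratic and $\lambda$ is not degenerate, then $\mu$ and $\mu-\gamma$ are the only leading weights, so that the pair is tight.
\end{prop}

\begin{proof}
Let $\lambda$ be degenerate and let $q=\max\supp\lambda$. Then $L(\lambda)$ is an exterior power of $U$ in the orthogonal case \cite[Proposition 4.2.2]{Mc}, and a truncated symmetric power of $U$ in the symplectic case \cite{ZS2}. Contraction with $U$ maps $M$ onto a module of highest weight $\lambda-\eps_q$. With Lemma \ref{second}, this gives three composition factors.

Now let the pair be quadratic. In terms of matrix units, put $F_{ij}=E_{ij}$ in type $A_n$, where we regard $L(\lambda)$ as a $\mathrm{GL}_{n+1}$-module. Otherwise put $F_{ij}=E_{ij}-\zeta_{ij}E_{-j,-i}$, where $\zeta_{ij}$ is $1$ in the orthogonal case and $\operatorname{sgn}(ij)$ in the symplectic case. Then $\Omega+(\lambda,\mu)=\sum F_{ij}\otimes E_{ji}$, and $R=0$ yields
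\begin{equation}\label{entry}
\sum_kF_{kj}F_{ik}=tF_{ij}\quad\text{on }L(\lambda),\text{ for }i\neq j.
\end{equation}

Let $y=\sum m_k\otimes u_k$ be a maximal vector with $m_j=v$. Then $m_k=0$ for $k>j$. For $k<l$, the equation $F_{kl}y=0$ says that
\[
F_{kl}m_k=-(1-\kappa\delta_{k,-l})m_l,\qquad F_{kl}m_{-l}\in Km_{-k},\qquad F_{kl}m_r=0\ \text{ for }r\neq k,-l.
\]
Fix $i<j$ with $i\neq-j$. The vector $F_{kj}F_{ik}m_i$ is $0$ if $k>j$, and it is $-\ell_jv$ if $k=j$. If $k<j$, it equals
\[
(1-\kappa\delta_{k,-i}-\kappa\delta_{k,-j}-\delta_{k,i}\ell_i)\,v.
\]
For $k>i$ this follows from the formulas above, and for $k=i$ from the fact that $m_i$ has weight $\lambda+\eps_j-\eps_i$. For $k<i$ it follows from $F_{kj}m_i=0$ and $[F_{kj},F_{ik}]=-(1-\kappa\delta_{k,-i}-\kappa\delta_{k,-j})F_{ij}$. Applying \eqref{entry} to $m_i$, we obtain
\begin{equation}\label{V}
\ell_i+\kappa[-i<j]\equiv t-\ell_j+\#\{k:k<j\}-\kappa[-j<j],
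\end{equation}
where $[P]$ is $1$ if $P$ holds and $0$ otherwise. The right-hand side does not depend on $i$.

Suppose first that $j=q>1$ is a positive index, or that $j=0$, in which case we set $q=n+1$. By \eqref{V}, we have $\ell_1\equiv\dots\equiv\ell_{q-1}$. Also $a_{q-1}\neq0$ by Lemma \ref{lead}(ii). So $q-1=\min\supp\lambda$ and $\eps_j=\mu-\gamma$.

Next let $j=-n$ in type $C_n$ or $D_n$. Then \eqref{V} reads $\ell_i\equiv\ell_n$ for $1\leqslant i<n$. So $\lambda=a_n\omega_n$, and again $\eps_j=\mu-\gamma$.

In the remaining cases $j=-q$, and $a_q\neq0$ by Lemma \ref{lead}(ii). In type $D_n$ we have $q\neq n-1$, since otherwise the same lemma gives $a_{n-1}a_n\neq0$. Comparing \eqref{V} for the various $i$ yields
\[
\ell_1\equiv\dots\equiv\ell_{q-1}\equiv\kappa,\qquad\ell_{q+1}\equiv\dots\equiv\ell_n\equiv0.
\]
In type $C_n$, this says that $\lambda$ is degenerate. In the orthogonal case, apply \eqref{entry} with $i=q$ to $m_q$. Here $F_{q,-q}=0$. Each index $k$ with $q<k<-q$ contributes $v$ and the others contribute $0$, so $N\equiv2q$. This excludes $q=n$ in type $B_n$. Then \eqref{JS} gives $\ell_q\equiv q+t\equiv1$, so that $\lambda=\omega_q$ is degenerate.
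\end{proof}

\subsection{Study of the exterior powers and the spin modules}

We call a $J$-component of $U$ \emph{natural} if it is the module $L(\omega_1)$ for some identification of $J$ with a classical diagram. The next lemma is also used in Appendix \ref{appB}.

\begin{lem}\label{minus}
Let $G$ be simply laced and let $\mu=\omega_j$ be minuscule. Assume the following.
\begin{enumerate}
\item The set $\supp\lambda$ is connected or contains $j$, and no weight of $U$ has two negative labels in it.
\item For each natural $J$-component of $U$, the pair $(\lambda|_J,\omega_1)$ is quadratic.
\end{enumerate}
If $\nu\notin\{\mu,\mu-\gamma\}$ is leading, then there is a subdiagram of type $D_m$, with $p\mid m-1$, on which $\nu$ and $\lambda$ restrict to $-\omega_1$ and $\omega_1$.
\end{lem}

\begin{proof}
By Lemma \ref{lead}(ii), $\nu$ has exactly one negative label, at a node $k\in\supp\lambda$. Let $J$ be the connected component containing $k$ of the set formed by $k$ and the nodes where $\nu$ has label zero.

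Suppose that $J$ is a path with end $k$, and let $\beta$ be the sum of its roots. Then $\nu+\beta$ is a dominant weight of $U$. So it equals $\mu$, and the other end of $J$ is $j$. By Lemma \ref{lead}(iii) and Proposition \ref{nat} in type $A$, the only node of $\supp\lambda$ in $J$ is $k$. Then $\beta=\gamma$ by (i), a contradiction.

Hence $J$ contains a subdiagram of type $D_m$, $m\geqslant3$, with first node $k$. On it, $\nu$ restricts to $-\omega_1$. By Proposition \ref{nat}, the restriction of $\lambda$ is degenerate, and so equals $\omega_1$. Finally, \eqref{D} gives $p\mid m-1$.
\end{proof}

Two adjacent labels of a weight of a minuscule module are never both negative. So (i) holds whenever $\supp\lambda$ consists of one node or of two adjacent nodes.

\begin{prop}\label{ext}
Let $G$ be of type $A_n$ and $\mu=\omega_j$, with $1<j<n$. If $M$ has length two, then $\lambda\in\cS$. If $\lambda\in\cS$, then the pair is tight.
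\end{prop}

\begin{proof}
Suppose that $M$ has length two. Lemma \ref{conseq}(ii) applies to any two non-adjacent nodes, so $\supp\lambda$ consists of one node or two adjacent nodes. For $1<i<n$, the subdiagram $\{i-1,i,i+1\}$ has type $D_3$, and $U$ has a natural component for it. If $a_i\neq0$, then Lemma \ref{conseq}(iii) and \eqref{D} give $a_{i-1}+a_i+a_{i+1}\equiv-1$. These conditions describe $\cS$. Conversely, by Lemma \ref{natquad} they imply the hypotheses of Lemma \ref{minus}. Only $m=3$ can occur there, and $p\nmid2$.
\end{proof}

\begin{prop}\label{spin}
Let $G$ be of type $B_n$ $(n\geqslant3)$ or $D_n$ $(n\geqslant5)$, and let $\mu=\omega_n$. If $M$ has length two, then $\lambda$ is as in line $4$ or $8$ of Table \textnormal{\ref{tab}}. For each such $\lambda$, the pair is tight.
\end{prop}

\begin{proof}
For $\nu=\frac12\sum\eta_i\eps_i$ with $\eta_i=\pm1$, we have $\sigma(\nu)=\frac12\sum_{i<j}(1-\eta_i)(\eps_i-\eta_j\eps_j)$, with the extra term $\frac14\sum_i(1-\eta_i)\eps_i$ in type $B_n$. Up to a constant,
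\[
Q(\nu)=t(\lambda,\nu)+\tfrac12\sum_{i<j}(\ell_i+1)\ell_j\,\eta_i\eta_j .
\]
The functions $1$, $\eta_i$, $\eta_i\eta_j$ are linearly independent on the weights of $U$. So the pair is quadratic if and only if $(\ell_i+1)\ell_j\equiv0$ for all $i<j$, that is, $\lambda\in\cS$. In that case $t'=t$.

For $\lambda=(p-2)\omega_n$ in type $B_n$, the restriction of $\lambda$ to the subdiagram $\{n,n-1\}$ of type $C_2$ is degenerate. So $M$ has length at least three by Lemma \ref{lead}(iv). For $\lambda=\omega_{n-1},\omega_n$ in type $D_n$, the module $M$ is the reduction of a complex module with at least three summands. This proves the first assertion.

Let $\lambda$ be as in line 8. Its support lies in a pair of adjacent nodes or in $\{n-2,n-1,n\}$. Every weight of $U$ has exactly one non-zero label among the nodes $n-1,n$. With Lemma \ref{conseq}(iii), it follows that Lemma \ref{minus} applies. It also follows that a subdiagram as in that lemma has type $D_4$ and first node $n-1$ or $n$. This would force $\lambda=\omega_{n-1}$ or $\omega_n$. Hence the pair is tight.

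Finally, let $\lambda$ be as in line 4, and let $\nu\neq\mu$ be leading. The support of $\lambda$ lies in a pair of adjacent nodes, so $\nu$ has exactly one negative label, at some $k\in\supp\lambda$. Thus $\nu=\mu-(\eps_{k-b+1}+\dots+\eps_k)$ for some $b\geqslant1$. We must show that $b=1$ and $k=\max\supp\lambda$. We apply Proposition \ref{nat} to natural $J$-components, using Lemmas \ref{lead}(iii) and \ref{conseq}(iii).

The subdiagram $\{k,k+1\}$ shows that $k+1\notin\supp\lambda$. Suppose that $b\geqslant2$. The subdiagram $\{k-1,k\}$ shows that $k-1\notin\supp\lambda$. As $\lambda\in\cS$ and $\lambda\neq(p-2)\omega_n$, we get $k<n$ and $\lambda=(p-1)\omega_k$. If $k<n-1$, the subdiagram $\{k-1,k,k+1\}$ of type $D_3$ gives a contradiction.

So $k=n-1$, and we may assume $n=3$. Then $\nu=\mu-\beta$ with $\beta=\eps_1+\eps_2$, and $c=t-2(\lambda,\mu)=-\frac12$ in $K$. Write the maximal vector as $y=v\otimes u+\dots+m\otimes u^+$, with $u^+$ of weight $\mu$. For positive roots with $\alpha+\alpha'=\beta$, maximality gives
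\[
e_\beta m\otimes u^+=-v\otimes e_\beta u,\qquad e_\alpha e_{\alpha'}m\otimes u^+=v\otimes e_{\alpha'}e_\alpha u.
\]
Therefore
\[
0=\pi R(m\otimes u^+)=\sum_{\alpha+\alpha'=\beta}c_\alpha c_{\alpha'}f_\alpha f_{\alpha'}e_{\alpha'}e_\alpha u+\big((\lambda+\mu,\beta)+c\big)f_\beta e_\beta u .
\]
The non-zero terms of the sum have $\alpha=\eps_1$, $\eps_2$, $\eps_1-\eps_3$, $\eps_2-\eps_3$. The right-hand side is thus $(\frac14+\frac14+1+1-\frac32)u=u$, a contradiction.
\end{proof}

\subsection{Study of the fundamental modules in type $C_n$}

\begin{prop}\label{weil}
Let $G$ be of type $C_n$, let $\mu=\omega_j$ with $j>1$, and let $\lambda\neq\omega_1$. If $M$ has length two, then the pair is as in line $6$ of Table \textnormal{\ref{tab}}, up to interchanging $\lambda$ and $\mu$. Every pair in line $6$ is tight.
\end{prop}

\begin{proof}
Suppose that $M$ has length two. We have $f_\beta^2U\neq0$ for $\beta$ short, so Lemma \ref{conseq}(i) gives $\ell_i-\ell_l\equiv0$ or $1$ for $i<l$. Hence $a_1+\dots+a_{n-1}\leqslant1$. Fix $i<l$ and a set $S$ of $j$ indices containing both. On the extremal weights $\sum_{r\in S}\eta_r\eps_r$, the coefficient of $\eta_i\eta_l$ in $Q$ is $(2\ell_i+1)\ell_l$, and it must vanish. If $a_n\neq0$, then $\ell_i\equiv-\frac12$ for $i<n$, so $\lambda$ is one of the two weights in line 6. If $a_n=0$, then $\lambda=\omega_i$ with $i>1$, and $p=3$.

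It remains to consider $p=3$, where now $\lambda=\omega_i$ with $1<i\leqslant n$. We may assume $i\geqslant j$. If $i\leqslant n-2$, then $M$ has length at least three by Lemma \ref{lead}(iv) and Proposition \ref{ext}, applied to the subdiagram $A_{n-1}$. If $i=j$, then $M$ has a trivial third factor.

Let $(i,j)=(n,n-1)$, so that $n\geqslant3$. By Proposition \ref{nat}, the maximal vectors of $L(\omega_n)\otimes L(\omega_1)$ have weights $\omega_n+\omega_1$ and $\omega_{n-1}$. Its socle cannot be $L(\omega_n+\omega_1)$ alone, as this would split off. So $L(\omega_{n-1})$ is a submodule. By self-duality, $L(\omega_1)$ is then a third factor of $M$. This proves the first assertion.

For the second, recall from \cite{ZS1} that the two modules $L(\lambda)$ in line 6 have dimensions $(p^n\pm1)/2$. As $\g$-modules, they are the even and odd parts of $K[X_1,\dots,X_n]/(X_1^p,\dots,X_n^p)$ under the oscillator action. The weight vectors are the multiples of monomials. Up to non-zero scalars, $e_i$ acts as $X_{i+1}\partial_i$ for $i<n$, and $e_n$ acts as $\partial_n^2$.

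Apply Lemma \ref{lead} with $\lambda$ and $\mu$ interchanged. A leading monomial $\prod X_i^{m_i}$ is killed by $e_j^2$ and by $e_i$ for $i\neq j$. For $i<n$ with $i\neq j$, this means that $m_i=0$ or $m_{i+1}=p-1$.

If $j<n$, then $m_n\leqslant1$, and so $m_i=0$ for $j<i<n$. We have $m_{j+1}+2<p$, because $j\leqslant n-2$ or $p\geqslant5$. Hence $m_j\leqslant1$, and $m_i=0$ for $i<j$. This leaves $1$, $X_jX_n$, $X_j$, $X_n$. If $j=n$, then $m_n\leqslant3<p-1$, which leaves $1$, $X_n^2$, $X_n$, $X_n^3$. In both cases there are two monomials of each parity.
\end{proof}

\section{Maximal vectors for $G$ of exceptional type}\label{appB}

\subsection{Study of $E_6$ and $E_7$}

\begin{prop}\label{E}
Let $(G,\mu)=(E_6,\omega_1)$ or $(E_7,\omega_7)$. If $M$ has length two, then $\lambda$ and $p$ are as in line $9$ or $10$ of Table \textnormal{\ref{tab}}. For each such $\lambda$, the pair is tight.
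\end{prop}

\begin{proof}
For every subdiagram of type $D_m$ $(m\geqslant3)$ and every choice of first node, $U$ has a natural component. Indeed, the $27$-dimensional module restricts to $D_5$ as $1+16+10$, and to $D_4$ with all three $8$-dimensional modules. The $56$-dimensional module restricts to $E_6$ as $1+27+27+1$, and to $D_6$ as $12+32+12$. Finally, all subdiagrams of type $D_3$ are $W$-conjugate. All pairs of non-adjacent nodes are $W$-conjugate as well, so Lemma \ref{conseq}(ii) applies to each such pair.

Suppose that $M$ has length two. Then $\supp\lambda$ consists of one node or two adjacent nodes, and \eqref{D} holds for every subdiagram of type $D_m$ whose first node lies in $\supp\lambda$. We solve these congruences.
\begin{itemize}
\item[--] If $a_4\neq0$, the three subdiagrams $D_3$ with first node $4$ give $a_2=a_3=a_5$. These labels must vanish, and $a_4\equiv-1$.
\item[--] If $a_4=0$ and $a_k\neq0$ for some $k\in\{2,3,5\}$, then $D_4$ gives $a_k\equiv-2$. Then $D_3$ gives $a_1=1$ if $k=3$, and $a_6=1$ if $k=5$.
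\item[--] Otherwise, if $a_k\neq0$ for $k=1$ or $6$, then $D_5$ gives $a_k\equiv-3$. For $k=6$ in type $E_7$, the subdiagram $D_3$ gives $a_7=2$.
\item[--] If $\supp\lambda=\{7\}$, then $D_6$ gives $a_7\equiv-4$.
\end{itemize}
These are the weights listed. For each of them, $\langle\lambda+\mu+\rho,\gamma^\vee\rangle-1$ is congruent to $\pm2$ in type $E_6$ and to $\pm3$ in type $E_7$. So $p\neq3$ in type $E_7$, by Proposition \ref{key}(i). Also $\lambda\neq\omega_7$, since $U\otimes U$ has four summands in characteristic zero.

Conversely, substitution shows that each weight listed satisfies all the congruences \eqref{D} above, and that $a_i+a_j\equiv-1$ if its support is $\{i,j\}$. By Lemma \ref{natquad}, the hypotheses of Lemma \ref{minus} hold. Let $\nu$ be a third leading weight, and let $J$ be the subdiagram $D_m$ given by that lemma. Then $(m,p)=(4,3)$ or $(6,5)$. The latter forces $\lambda=\omega_7$, which is excluded. So $G$ has type $E_6$, $p=3$, and $\lambda$ is $\omega_1+\omega_3$, $\omega_5+\omega_6$ or $\omega_2$.

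In the first two cases, enlarge $J$ to the subdiagram $D_5$ containing $\supp\lambda$. The component containing $\nu$ is natural, since $\nu$ has label zero at the last two nodes. On this subdiagram, $\lambda$ restricts to the non-degenerate weight $\omega_1+\omega_2$, and $\nu$ has a negative label at the second node. This contradicts Proposition \ref{nat}.

If $\lambda=\omega_2$, then $\lambda+\nu$ is one of $0$, $\omega_1$, $\omega_6$, $\omega_1+\omega_6$. It lies in $\omega_1+\Z\Phi$, so it equals $\omega_1$. As $U$ is a Weyl module, we obtain a non-zero homomorphism $U\to M$, and hence one from $L(\omega_2)$ to $\End(U)$. Now $\g$ is the Weyl module of highest weight $\omega_2$, and $\End(U)$ has a good filtration. So $\Hom_G(\g,\End(U))$ has dimension one, as in characteristic zero \cite[II.4.16, II.4.21]{Ja}. It is spanned by the action of $\g$ on $U$. This action is non-zero on the centre of $\g$, so it does not factor through $L(\omega_2)$, a contradiction.
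\end{proof}

\subsection{Study of $F_4$}

\begin{prop}\label{F}
Let $(G,\mu)=(F_4,\omega_4)$. If $M$ has length two, then $\lambda$ and $p$ are as in line $11$ of Table \textnormal{\ref{tab}}. For each such $\lambda$, the pair is tight.
\end{prop}

\begin{proof}
Suppose that $M$ has length two. By Lemma \ref{conseq}(i), applied to $\alpha_3$, $\alpha_4$ and $\alpha_3+\alpha_4$, we have $a_3+a_4\leqslant1$. There are extremal weights with labels
\[
(1,-1,1,0),\quad(1,0,-1,1),\quad(-1,1,-1,1),\quad(0,0,1,-1),\quad(1,0,0,-1).
\]
The first three give $a_1a_3=a_1a_4=a_2a_4=0$, by Lemma \ref{conseq}(ii).

Apply Lemma \ref{conseq}(iii) to $\mu$ and the subdiagram $\{4,3,2\}$ of type $C_3$. If $a_4=1$, then \eqref{JS} gives $4\equiv0$, so $a_4=0$. If $a_3=1$, then it gives $2a_2\equiv-3$.

If $a_3=0$, apply the same lemma to the last two weights displayed and to $J=\{1,2,3\}$, of type $B_3$. By the proofs of Proposition \ref{spin} and Lemma \ref{natquad}, the weight $\lambda|_J$ lies in $\cS$ and satisfies \eqref{JS}. So either $a_2=0$ and $2a_1\equiv-3$, or $2a_2\equiv-1$ and $a_1+a_2\equiv-1$.

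For all three weights found, $\langle\lambda+\mu+\rho,\gamma^\vee\rangle\equiv4$, so $p\neq3$. If $\lambda=\omega_1$, then $L(\lambda)=\g$, and $U$ is a third composition factor of $M$. This proves the first assertion.

Now let $\lambda$ be as in line 11 and let $u$ be leading. Then $e_4u=0$, so the weight of $u$ has non-negative fourth label. In particular, it is not $-\mu$. Besides the lines of weights $\pm\mu$, the $J$-components of $U$ are two spin modules, with highest weights $\mu-\alpha_4$ and $-\alpha_4$, and the direct sum of a natural module and a trivial module. The weight $\lambda|_J$ occurs in both lines 3 and 4 of the table.

By Proposition \ref{spin}, a leading weight in a spin component is its highest weight, or is obtained from it by subtracting $\alpha_k+\dots+\alpha_3$, where $k=\max\supp\lambda$. Among these four weights, only $\mu-\gamma$ has non-negative fourth label.

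By Proposition \ref{nat}, the leading weights for the natural summand are among its three highest weights. All of these have fourth label $-1$. So if $u$ lies in the last component, then it lies in the trivial summand. It is then a maximal vector of $U$ of weight zero, which is absurd.
\end{proof}

\subsection{Study of $G_2$}

\begin{prop}\label{G}
Let $(G,\mu)=(G_2,\omega_1)$ and $p\geqslant5$. If $M$ has length two, then $\lambda$ is as in line $12$ of Table \textnormal{\ref{tab}}. For each such $\lambda$, the pair is tight.
\end{prop}

\begin{proof}
Put $a=a_1$ and $b=3a_2$, and let $\nu_1,\dots,\nu_6$ be the weights of $U$ below $\mu$, in decreasing order. The values of $Z$ follow from \eqref{sigma}, except on $\nu_3=0$, where $Z=2\sum(\lambda,\alpha)$ with $\alpha$ running over the positive short roots. Writing the eigenvalue \eqref{eig} attached to a leading weight $\nu$ as $x(\nu)-d(\nu)$, we find
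\[
\begin{array}{c|cccccc}
 &\nu_1&\nu_2&\nu_3&\nu_4&\nu_5&\nu_6\\ \hline
-x&a&a+b&2a+b&3a+b&3a+2b&4a+2b\\
Z&a&a+4b&8a+4b&13a+4b&13a+12b&24a+12b\\
d&1&4&6&6&9&10
\end{array}
\]

Suppose that $M$ has length two. Then $a\leqslant1$ by Lemma \ref{conseq}(i). If $a=0$, then \eqref{quad} for $\nu_2$ and $\nu_5$ gives $-c\equiv b+4\equiv2b+6$, so $b\equiv-2$. If $a=1$, then $\nu_1$ gives $c=-2$. The weights $\nu_2$ and $\nu_3$ then give $b(b+4)\equiv(b+2)(b+4)\equiv0$, so $b\equiv-4$. If $a=0$ and $p=5$, then $L(\lambda)=\g$, and $U$ is a third composition factor of $M$.

Conversely, in both cases all six equations \eqref{quad} hold with $c=-2$. By Lemma \ref{crit}, the only eigenvalues of $\Omega$ are $0$ and $-2$.

If $a=0$, then Lemma \ref{lead}(ii) leaves $\nu_2=\mu-\gamma$ and $\nu_5$. The latter has eigenvalue $-5$, so it is not leading for $p>5$. If $a=1$, then the same lemma excludes $\nu_4$. The weights $\nu_2$, $\nu_3$, $\nu_5$, $\nu_6$ have eigenvalues $-1$, $-4$, $-4$, $-6$, none of which is $0$ or $-2$ in $K$. Only $\nu_1=\mu-\gamma$ remains.
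\end{proof}

\end{document}
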